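# A Second Instability in Diffusion Limited Growth with Continuous Symmetry

Claude

*Autonomous unpublished manuscript*

To find out how long the multiscaling regime of the $O(N)$ phase field model can last at finite $N$, we carry its solution one order beyond $N=\infty$. The regime turns out to be unstable against slow modulations of $\boldsymbol\phi^2$. As a result, the part of the structure factor that is not linear in the initial data has weight $t^{\Theta d/4+o(1)}/N$, with a universal constant $\Theta=3.9808\ldots$ The same law holds for the conserved $O(N)$ model. The expansion therefore fails no later than $t\approx N^{1.005/d}$, long before the crossover time $N^{4/d}$ predicted by the Bray-Humayun closure.

Few theories of growth after a quench start from a controlled approximation, and for this reason the large-$N$ limit holds a special place in the subject [1,2]. With a conserved order parameter (model B), Coniglio and Zannetti [3] found in this limit that ordinary scaling is replaced by multiscaling. Marini Bettolo Marconi and Crisanti [4,5] then solved, at $N=\infty$, a phase field model in which a non conserved order parameter is coupled to a diffusive field (see also [6]). They found three regimes: non conserved growth, an instability of the Mullins-Sekerka type, and a final stage of multiscaling.

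The accepted account of what happens at finite $N$ is due to Bray and Humayun [7]. Using a Gaussian auxiliary field closure for model B, they concluded that multiscaling lasts until $t^*\sim N^{4/d}(\ln N)^3$. Castellano and Zannetti [8] studied this crossover numerically, and pointed out that the relation of the closure to the true $1/N$ expansion is unknown (see also [9]). That expansion has been carried out for non conserved ordering [10] but, to our knowledge, not in a multiscaling regime. In the present Letter we obtain the exact growth exponent of its first non Gaussian term, and show that it is governed by an instability which the closure omits.

We take the Hamiltonian of Ref. [4] for two $N$-component fields,

$$H=\int d\boldsymbol x\Big[\tfrac12(\nabla\boldsymbol\phi)^2+\tfrac r2\boldsymbol\phi^2+\tfrac g{4N}(\boldsymbol\phi^2)^2+\tfrac w2\boldsymbol U^2+\mu\,\boldsymbol U\cdot\boldsymbol\phi\Big], \tag{1}$$

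with an ultraviolet cutoff, $g,w>0$, $\mu\ne0$, $r<\mu^2/w$ and $d\ge2$. After a quench to zero temperature, $\partial_t\boldsymbol\phi=-\Gamma_\phi\,\delta H/\delta\boldsymbol\phi$ and $\partial_t\boldsymbol U=\Gamma_U\nabla^2\delta H/\delta\boldsymbol U$. Initially both fields are independent Gaussian white noises with zero mean and non-zero variance. Setting $\boldsymbol V=-w\boldsymbol U/\mu$ and rescaling length, time and fields gives

$$\partial_t\boldsymbol\phi=\nabla^2\boldsymbol\phi+\tilde g\,(1-\boldsymbol\phi^2/N)\boldsymbol\phi+\boldsymbol V-\boldsymbol\phi,\qquad \partial_t\boldsymbol V=D\nabla^2(\boldsymbol V-\boldsymbol\phi), \tag{2}$$

where $\tilde g=1-rw/\mu^2$ and $D=\Gamma_Uw/\Gamma_\phi$.

Let us recall the late stage of the $N=\infty$ solution $\bar{\boldsymbol\phi}$ [3–5]. Here $\boldsymbol\phi^2/N$ is replaced by its average $S(t)\to1$, and $\sigma=\tilde g(1-S)$ decreases to zero. The field $\bar{\boldsymbol\phi}$ is slaved to $\boldsymbol V$, and long waves grow at the rate

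$$\omega_k=Dk^2(\sigma-k^2)=D\sigma^2\,W(k/\sqrt\sigma),\qquad W(z)=z^2(1-z^2). \tag{3}$$

The correlation function and the response of $\bar\phi_\alpha$ to a force on itself are

$$C(k;t,s)\simeq A(k,t)A(k,s),\qquad G(k;t,s)\simeq e^{-(t-s)}+Dk^2e^{\int_s^t\omega_k}, \tag{4}$$

with relative corrections of order $\sigma$ and $k^2$. The amplitude has the multiscaling form

$$A(k,t)\propto e^{\int_0^t\omega_k}=\exp\big\{\ell\,[1-(1-k^2/k_m^2)^2]\big\},\qquad \ell=Dk_m^4t\simeq\tfrac d8\ln t . \tag{5}$$

The value of $\ell$ follows from $S\to1$, which requires $e^{2\ell}\sim k_m^{-d}$ up to logarithms. Up to relative terms $O(1/\ell)$ one has $\sigma=k_m^2$ and $D\sigma^2=\ell/t$.

We compare the finite-$N$ field with the $N=\infty$ field grown from the same initial data, by means of

$$R(t)=\lim_{N\to\infty}N\big\langle(\phi_\alpha-\bar\phi_\alpha)^2\big\rangle .$$

Our result is that, as $t\to\infty$,

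$$R(t)=t^{\Theta d/4+o(1)}, \tag{6}$$

$$\Theta=\frac{25}{12}-\frac{\sqrt2}3+\ln(2+\sqrt2)+\frac12\ln(1+3P)+\frac{1-P}{4P}=3.9808\ldots, \tag{7}$$

where $P=0.21972\ldots$ is the smaller positive root of $16P^2(1-P)(1+3P)=1$. We first reduce $R$ to a linear integral equation, then bound it from above, and finally show that the bound is attained.

Write $\phi_\alpha=\bar\phi_\alpha+N^{-1/2}\psi_\alpha$ and $\tilde g\boldsymbol\phi^2/N=\tilde gS+N^{-1/2}h$. To leading order $\psi_\alpha$ is the response to the force $-h\bar\phi_\alpha$, and

$$h=\tilde g\Big[b+\frac2N\sum_\alpha\bar\phi_\alpha\psi_\alpha\Big],\qquad b=N^{-1/2}\sum_\alpha(\bar\phi_\alpha^2-S).$$

As $N\to\infty$, the source $b$ becomes Gaussian and independent of any single component, while $N^{-1}\sum_\alpha\bar\phi_\alpha\bar\phi_\alpha$ tends to $C$. With $\int_k=\int d^dk/(2\pi)^d$ and $p=|\boldsymbol q-\boldsymbol k|$, each Fourier component of $h$ then obeys

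$$\frac{h(\boldsymbol q,t)}{2\tilde g}+\int_0^tds\int_kG(p;t,s)\,C(k;t,s)\,h(\boldsymbol q,s)=\frac{b(\boldsymbol q,t)}2 . \tag{8}$$

This is the usual bubble chain of the $1/N$ expansion [10,11]. The spectrum of $b$ is $2\int_kC(k;t,s)C(p;t,s)$, so that different pairs $(\boldsymbol k,\boldsymbol q-\boldsymbol k)$ act as uncorrelated sources. At late times

$$R(t)=\int_p\int_q\Big\|\int_0^tds\,G(p;t,s)\,A(k,s)\,h(\boldsymbol q,s)\Big\|^2, \tag{9}$$

where $\|\cdot\|^2$ denotes the spectral density. At this order $\psi_\alpha$ is uncorrelated with the initial fields. Thus $R/N$ is the weight of the structure factor that cannot be predicted linearly from the initial state, and a Gaussian theory has none.

The fast term of $G$ merely adds $h(t)$ to the left side of (8). With $\chi=1+1/2\tilde g$ we obtain

$$\chi h(t)+\int_0^t\Pi(t,s)h(s)\,ds=\frac{b(t)}2,\qquad \Pi(t,s)=\int_kDp^2A^2(k,t)\,e^{\int_s^t(\omega_p-\omega_k)} . \tag{10}$$

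Model B leads to the same equation with another value of $\chi$, so everything below applies to it too. Time integrals may be started at any fixed large time, since the earlier history adds only a source that is smaller by a power of $t$.

The mechanism of the instability can be read from (10). The peak sits at the marginal wavevector $\sqrt\sigma$, whereas the fastest modes lie at $\sqrt{\sigma/2}$. A modulation $h$ scatters the peak into these modes. They grow, beat against the peak, and so regenerate $h$. As the peak moves on, the amplified $h$ seeds a new set of modes, and the gains accumulate.

To make this quantitative, set $z=k/\sqrt\sigma$, $\xi=p/\sqrt\sigma$ and $y=q/\sqrt\sigma$. These variables obey $|\xi-z|\le y\le\xi+z$, and all increase as $t^{1/4}$ up to logarithms. Let $\hat W(\xi)=\max\{0,\max_{\xi'\ge\xi}W(\xi')\}$. The largest growth rate that can be reached from the peak is $\bar\omega=D\sigma^2\Omega(y)$, with

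$$\Omega(y)=\hat W(|1-y|)=\begin{cases}W(1-y),&y\le y_1\\ 1/4,&y_1\le y\le y_2\\ W(y-1),&y_2\le y\le2\\ 0,&y\ge2,\end{cases} \tag{11}$$

where $y_{1,2}=1\mp1/\sqrt2$. Since $D\sigma^2dt\simeq4\ell\,dy/y$, the accumulated gain is

$$\int_0^t\bar\omega\,ds\simeq\ell\,\eta(y),\qquad \eta(y)=4\int_0^y\Omega(y')\frac{dy'}{y'} . \tag{12}$$

Direct integration gives $\eta=\frac{25}{12}-\frac{\sqrt2}3+\ln[(2+\sqrt2)y]$ for $y_1\le y\le y_2$, and $\eta=\frac{8-2\sqrt2}3+2\ln(1+\sqrt2)=3.487$ for $y\ge2$. The function $\eta$ is concave, because $\Omega/y$ is non-increasing.

Modes away from the peak are controlled by the inequalities

$$W(\xi)-\Omega(y)\le W(z)\quad(z\le1),\qquad W(\xi)-\Omega(y)\le2(z-1)\quad(z\ge1). \tag{13}$$

The second holds because $\xi\ge|1-y|-(z-1)$ and the slope of $\hat W$ lies between $-2$ and $0$. The first is immediate for $y_1\le y\le1$, and for $y\ge1$ it follows from $\xi\ge y-1$. For $y<y_1$ there are two cases. If $z\ge1/\sqrt2$, then $\xi>\sqrt2-1>1/\sqrt6$, where $W$ is concave, and so $W(\xi)-W(z)\le W(1-y)-W(1)=\Omega$. If $z<1/\sqrt2$, then $W'<0.55$ gives $W(\xi)-W(z)\le0.55y$, whereas $\Omega=y(2-y)(1-y)^2\ge0.85y$.

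We now show that $h$ cannot gain more than (12). Put $h=e^{\int_0^t\bar\omega}\,\dot j$ with $j(0)=0$, and let $\nu=\bar\omega+\omega_k-\omega_p$. An integration by parts turns (10) into

$$\chi\dot j+\Pi(t,t)\Big[\,j(t)-\Big\langle\int_0^t\nu(s)\,e^{-\int_s^t\nu}\,j(s)\,ds\Big\rangle_k\Big]=\frac b2\,e^{-\int_0^t\bar\omega}, \tag{14}$$

where $\langle\cdot\rangle_k$ is the average with weight $p^2A^2(k,t)$. If $\nu$ were positive, the bracket would compare $j$ with an average of its past values, and $j$ could not grow by itself.

To allow for negative values, fix a large $Y$ and a small $\epsilon$, and consider $y\le Y$. Define $\delta=\epsilon D\sigma^2y$, $E(s)=\exp[-\int_s^t(\nu+\delta)]$ and $\nu_-=\max(-\nu,0)$. The identity $E(0)+\int_0^t(\nu+\delta)E\,ds=1$ gives

$$I\equiv\int_0^t|\nu|E\,ds=1-E(0)-\int_0^t(\delta-2\nu_-)E\,ds . \tag{15}$$

By (13), $\nu_-=0$ for $z\le1$. For $1\le z\le2$ one has $\nu_-\le KD\sigma^2y(z-1)$, with a constant $K$. This follows from (13) when $y\ge y_1$, and from $W(\xi)\le W(z-y)$ and the bound on $W''$ when $y<y_1$.

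Consider first the modes with $z(t)\le1+\epsilon/4K$. They have $2\nu_-\le\delta/2$ at all earlier times. They also have $\nu+\delta\le K'\delta/\epsilon$, with $K'$ depending only on $Y$. The identity above and (15) then yield $I\le1-\epsilon/2K'$.

Each remaining mode crossed the peak at some time $t_k$, and $A^2$ has since decayed at the rate $2|\omega_k|$. By (13),

$$2|\omega_k|-\nu_-\ge D\sigma^2\big[|W(z)|-2(z-1)\big]\ge5D\sigma^2(z-1)^2 .$$

The decay of the weight therefore beats the growth of $E$, and these modes contribute to $\langle I\rangle_k$ an amount exponentially small in $\ell$. Hence $\langle I\rangle_k\le1-\epsilon/4K'$ at late times.

Compare $\|j\|$ with $M(t)e^{\int\delta}$, where $M$ is non-decreasing. At a first contact $\|j\|$ is not decreasing, so (14) requires $\Pi(t,t)(1-\langle I\rangle_k)M\le\|b\|/2$. Up to logarithms, $\Pi(t,t)\sim\sigma$ and $\|b\|\lesssim\sigma^{-d/4}$. Contact is therefore impossible for a suitable $M\sim\sigma^{-1-d/4}$, and

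$$\|j\|\lesssim\sigma^{-1-d/4}\,e^{4\epsilon y\ell}. \tag{16}$$

Times with $y>Y$ add nothing further. One member of every pair then exceeds $q/2$, so that both the source and the feedback of stored waves decay at a rate of order $Dq^4$.

We insert (16) in (9) and integrate by parts, which costs only powers of $\ell$. All powers of $\sigma$ cancel: the two momentum integrals give $\sigma^d$, the factor $p^4$ gives $\sigma^2$, the peak value of $A^2$ gives $\sigma^{-d/2}$, and $\|j\|^2$ gives $\sigma^{-2-d/2}$. By (5), what is left from a scattering at time $s$ is

$$\exp2\ell\Big\{\eta(y)-(1-z^2)^2+(1-\xi^2)^2-(1-\xi_t^2)^2+O(\epsilon)\Big\}. \tag{17}$$

Here $y,z,\xi$ refer to time $s$, and $\xi_t\ge\xi$ refers to time $t$. Scatterings at times $s\ll t$ obey the same estimate with the smaller value $\ell(s)$.

If $\xi\ge1$, the braces do not exceed $\eta(2)=3.487$. If $\xi<1$, the best choices are $\xi_t=1$ and $y=\xi+z$. Since $\epsilon$ is arbitrary, $R\le e^{2\ell(\Theta+o(1))}$ with

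$$\Theta=\max_{0\le\xi\le1,\ z\ge0}\big[\eta(\xi+z)+(1-\xi^2)^2-(1-z^2)^2\big]. \tag{18}$$

For $y_1<y<y_2$ the conditions of stationarity are $4\xi(1-\xi^2)=4z(z^2-1)=1/y$. With $P=\xi z$ they give $\xi^2+z^2=1+P$, $y^2=1+3P$ and $4Py\sqrt{1-P}=1$. The last relation is the quartic quoted below (7). Its smaller positive root corresponds to

$$\xi=0.2024,\qquad z=1.0857,\qquad y=1.2881 .$$

At this point $(1-\xi^2)^2-(1-z^2)^2=(1-P)/4P$, and (18) takes the value (7).

To see that the maximum is global, bound the concave function $\eta$ by its tangent, of slope $\rho=1/1.2881$. The problem then separates. The function $\rho z-(1-z^2)^2$ is largest at $z=1.0857$. The function $\rho\xi+(1-\xi^2)^2$ has the local maximum $1.077$ at $\xi=0.2024$, which exceeds its value $0.776$ at $\xi=1$.

It remains to show that the bound is attained. This needs an argument, because the feedback in (10) is negative and cancellations are possible. Fix a small $y_0$ and follow a modulation from $y_0$ to $y\simeq1.29$.

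We first find the kernel at short lags $\theta=(t-s)/t$. In the average over $k$, the variable $\zeta=z(t)-1$ is Gaussian with variance $1/16\ell$, and $z(s)-1\simeq\zeta-\theta/4$. Let $v=|W'(1-y)|$ for $y<y_1$ and $v=0$ otherwise. Then

$$-\nu\simeq D\sigma^2[(2-v)(z-1)-X],$$

where $X\ge0$ depends on the direction of $\boldsymbol k$ and vanishes for the direction that gives the fastest $p$. Integration over the lag gives the exponent $\ell[(2-v)(\zeta\theta-\theta^2/8)-X\theta]$. Averaging over $\zeta$, we find

$$\Pi(t,s)\simeq\Pi(t,t)\,e^{\int_s^t\bar\omega}\;m\,e^{-c\ell\theta^2},\qquad c=\frac{4-v^2}{32}>0,\qquad m=\langle e^{-\ell X\theta}\rangle_k . \tag{19}$$

For $\ell\theta\gg1$, the factor $m$ falls as $(\ell\theta)^{-(d-1)/2}$ when $y<y_1$ and as $(\ell\theta)^{-1/2}$ when $y>y_1$. The two forms join over a range $|y-y_1|\sim\ell^{-1/4}$. Long lags remain exponentially small, since for $y\ge y_0$ the inequalities (13) hold with a margin proportional to $|z-1|$ near the peak.

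The memory thus lasts a time $t/\sqrt\ell$, which is the sub-aging scale of Ref. [12]. Introduce a new time by $du=\sqrt{c\ell}\,dt/t$, and write $\tilde h=he^{-\int\bar\omega}$. The term $\chi h$ is smaller than the others by a power of $t$, so (10) becomes

$$\int_0^\infty m(\tau)\,e^{-\tau^2}\,\tilde h(u-\tau)\,d\tau=\text{source}. \tag{20}$$

The kernel changes by a relative amount of at most $\ell^{-1/4}$ per unit of $u$. The errors in (19) are of the same order, up to logarithms, at the lags that matter.

With frozen coefficients, the modes $e^{\lambda u}$ of (20) are given by the zeros of $F(\lambda)=\int_0^\infty m\,e^{-\tau^2-\lambda\tau}d\tau$. For large $|\lambda|$ with $\mathrm{Re}\,\lambda<0$, the end point $\tau=0$ and the saddle $\tau=-\lambda/2$ give

$$F(\lambda)\simeq F_0(\lambda)+\sqrt\pi\,m(-\lambda/2)\,e^{\lambda^2/4},$$

where $F_0$ is the analytically continued Laplace transform of $m$. The zeros are therefore

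$$\lambda_n\simeq-2\big[B-i\pi(2n+1)\big]^{1/2},\qquad B=\ln\frac{F_0(\lambda_n)}{\sqrt\pi\,m(-\lambda_n/2)}, \tag{21}$$

and their complex conjugates. The quantity $B$ depends only logarithmically on $\lambda_n$. It equals $\ln(-i/\sqrt2)$ for $y>y_1$, and it is never larger than $O(\ln\ell)$.

Fix a large $n$ and draw the line $\mathrm{Re}\,\lambda=-\gamma$ midway between $\lambda_n$ and $\lambda_{n+1}$. By (21), $\gamma=O(\sqrt{\ln\ell})$ and $\gamma$ varies continuously with $y$. Both the distance of the line from the zeros and the value of $|F/F_0|$ on it exceed an inverse power of $\ln\ell$.

As a source, take the pairs with $p\simeq k$ for which $2W(z)=\Omega$ when $y=y_0$. Their contribution to $be^{-\int\bar\omega}$ is a Gaussian pulse in $u$. Its height is below the largest possible one by a factor $e^{-O(y_0)\ell}$. Let $f=\tilde h\,e^{\int\gamma\,du}$ be the weighted response to this pulse.

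We use the standard perturbation argument for slowly varying linear systems [13]. Freeze the coefficients at a point $u_1$. Because $F$ has no zeros on the line, the frozen equation for $f$ can be inverted by Fourier transformation. The inverse reaches into both past and future, and its norm and range are powers of $\ln\ell$. Treating the difference between the true and frozen kernels as an extra source, we find

$$|f(u_1)|\le|f_{\rm pulse}(u_1)|+o(1)\max|f| \tag{22}$$

for every $u_1$ that is not within a power of $\ln\ell$ of the end of the interval. Here $f_{\rm pulse}$ is the two-sided frozen response, which decays away from the pulse.

Just after the pulse, the true causal solution agrees with the frozen causal one. It thus contains the growing terms $e^{(\lambda+\gamma)u}$ from the zeros to the right of the line. Their residues do not vanish, since the Laplace transform of a Gaussian has no zeros. Hence $f$ soon becomes much larger than $f_{\rm pulse}$, and (22) forces its maximum to lie at the end of the interval. Over the whole passage, $\tilde h$ therefore loses at most the factor

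$$e^{-\int\gamma\,du}=e^{-O(\sqrt{\ell\ln\ell})}=e^{-o(\ell)} . \tag{23}$$

At the end it is a superposition of the finitely many modes to the right of the line.

Finally, take $\boldsymbol k$ and $\boldsymbol p$ in (9) near the maximum of (18). There $\tilde h$ is integrated against $e^{\int\nu}$, which is a Gaussian window in $u$ centred at $y=1.2881$. The window multiplies each mode by a non-zero factor. The result can thus vanish only for exceptional positions of the centre, and the integration over wavevectors shifts the centre through these. Other pairs cannot cancel this contribution, being uncorrelated with it. The restrictions on the wavevectors cost a factor $e^{-o(\ell)}$, so that

$$R\ge\exp\{2\ell\,[\Theta-O(y_0)-o(1)]\}.$$

Letting $y_0\to0$ and using $e^{2\ell}=t^{d/4+o(1)}$, we obtain (6).

The origin of the earlier estimate is now clear. If the amplification of $h$ is ignored by setting $\eta=0$, then (18) gives $\Theta=1$, and $R/N$ reaches unity at the Bray-Humayun time $N^{4/d}$. With the amplification included, this happens at

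$$t_N=N^{4/(\Theta d)+o(1)}\approx N^{1.005/d}. \tag{24}$$

In three dimensions the exponent is $0.335$ instead of $4/3$. The closure of Ref. [7] therefore does not reproduce even the first order of the expansion on which it is modelled.

In summary, the last of the three regimes found in Ref. [4] has an instability of its own. It is invisible at $N=\infty$, where nothing excites it, and it dominates the first non Gaussian correction. The constant $\Theta$ does not depend on the couplings, the kinetic coefficients, the initial variances or the dimension $d\ge2$, and it is the same for model B.

Some limits of the result should be stated. The derivation is an asymptotic one, with $N\to\infty$ taken before $t\to\infty$, and is not a theorem about the nonlinear equations (2). Higher orders in $1/N$ may end the multiscaling regime even before $t_N$, and we have not determined the regime that follows. The approach to (6) is also very slow. For $y_1<y<y_2$, the zero $n=0$ of (21) lowers the rate $\ell/4t$ by roughly $\sqrt\ell/t$, so (24) describes the large-$N$ law and not the values of $N$ used in simulations. Thermal noise changes the multiscaling solution itself [9] and would need a separate treatment.

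---

[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[3] A. Coniglio and M. Zannetti, Europhys. Lett. **10**, 575 (1989).

[4] U. Marini Bettolo Marconi and A. Crisanti, Phys. Rev. Lett. **75**, 2168 (1995); cond-mat/9505135.

[5] U. Marini Bettolo Marconi and A. Crisanti, Phys. Rev. E **54**, 153 (1996); cond-mat/9603074.

[6] U. Marini Bettolo Marconi, A. Crisanti and G. Iori, Phys. Rev. E **56**, 77 (1997); cond-mat/9701146.

[7] A. J. Bray and K. Humayun, Phys. Rev. Lett. **68**, 1559 (1992).

[8] C. Castellano and M. Zannetti, Phys. Rev. E **53**, 1430 (1996); cond-mat/9510134.

[9] C. Castellano, F. Corberi and M. Zannetti, Phys. Rev. E **56**, 4973 (1997); cond-mat/9707034.

[10] T. J. Newman and A. J. Bray, J. Phys. A **23**, 4491 (1990).

[11] J. Berges, Nucl. Phys. A **699**, 847 (2002).

[12] L. Berthier, Eur. Phys. J. B **17**, 689 (2000).

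[13] W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics **629** (Springer, Berlin, 1978).
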